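\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pd}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\re}{\operatorname{Re}}

\title[Recovery of a medium and its initial state]{Recovery of a medium and of almost every initial state from one passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the joint recovery of the coefficients and of the initial state of the equation $\rho\pd_t^\alpha u-\dv(a\nabla u)=0$ in $\R^d$, where $d\ge2$ and $0<\alpha\le2$, from one passive measurement. For $\alpha=2$ this contains the problem of finding both the sound speed and the source in thermoacoustic tomography. For $\alpha<2$ the measurement is a single snapshot on a small open set. We prove that for almost every initial state, in the sense of Baire category and of Gaussian measures, the measurement determines the smooth scalar coefficients $\rho$, $a$ and the initial state. The metric of the medium is assumed to be simple or, when $d\ge3$, to admit a strictly convex foliation. No monotonicity or structural relation is imposed on the competing medium and state. Exceptional initial states exist. For anisotropic media we recover the lens data with no geometric assumption on the metric.
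\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain whose boundary is smooth with positive definite second fundamental form, and put $\Omega_e:=\R^d\setminus\overline\Omega$. A \emph{medium} is a pair $\kappa=(\rho,a)$, where $\rho$ is a smooth positive function on $\R^d$, $a$ is a smooth field of positive definite symmetric matrices, and $(\rho,a)=(1,I_d)$ in $\Omega_e$. It is \emph{isotropic} if $a$ is scalar. We attach to $\kappa$ the nonnegative self-adjoint operator and the Riemannian metric
$$P:=-\rho^{-1}\dv(a\nabla\,\cdot\,)\ \text{ in } L^2(\R^d,\rho\,dx),\qquad g:=\rho\,a^{-1}.$$
For $s\ge1$, let $X^s$ be the space of real functions in $H^s(\R^d)$ supported in $\overline\Omega$. Given $\alpha\in(0,2]$ and $f\in X^1$, consider
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\rho\,\pd_t^\alpha u-\dv(a\nabla u)&=&0&\text{in }(0,\infty)\times\R^d,\\
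u(0,\cdot)&=&f&\text{in }\R^d,\\
\pd_tu(0,\cdot)&=&0&\text{in }\R^d,\text{ if }\alpha>1.
\end{array}\right.
\end{equation}
Here $\pd_t^\alpha$ is the Caputo derivative, which is the usual one for $\alpha=1,2$. The solution is $u(t)=E_\alpha(-t^\alpha P)f$, with $E_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+1)$. We fix $T_0>0$ and a nonempty open set $\omega\subset\Omega_e$, and we define the measurement by
$$
\cM_\alpha(\kappa,f):=\begin{cases}u(T_0,\cdot)_{|\omega}&\text{if }0<\alpha<2,\\ u_{|(0,\infty)\times\pd\Omega}&\text{if }\alpha=2.\end{cases}
$$
The observer neither chooses nor knows $f$. We ask whether $\cM_\alpha(\kappa,f)$ determines both $\kappa$ and $f$.

\subsection{Physical motivations}
In thermoacoustic and photoacoustic tomography, a short electromagnetic pulse heats a tissue and creates a pressure $f$. The resulting sound wave is recorded around the body. This is \eqref{eq} with $\alpha=2$, the sound speed being $c=(a/\rho)^{1/2}$. The most common model has constant mass density, that is, $a=1$ and $\rho=c^{-2}$. Reconstruction methods for $f$ take $c$ as an input, although it is seldom known accurately.

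For $\alpha<2$, equation \eqref{eq} models normal or anomalous diffusion of a substance released at time zero. Our question is then whether one survey, made later and away from the site, identifies both the release and the ground it has crossed.

\subsection{State of the art}
Let $\alpha=2$. If $c$ is known, then $f$ is determined \cite{SU1}. If $f$ is known and suitably nondegenerate, then $c$ is determined under a convex foliation condition \cite{SU2}. The joint recovery is a long-standing open problem, see \cite{KK}. Its linearization is unstable in every scale of Sobolev spaces \cite{SU3}.

The uniqueness results we know of in dimension $d\ge2$ all restrict the pairs being compared. Finch and Hickmann \cite{FH} relate the problem to transmission eigenvalues and treat radial speeds. Liu and Uhlmann \cite{LU} and Knox and Moradifam \cite{KM} use low frequency expansions, under assumptions such as harmonicity or independence of one variable. Kian and Uhlmann \cite{KU} use a monotonicity condition on the speeds. The recent work of Moradifam \cite{Mo} imposes a constitutive constraint on the unknowns. Passive problems have also been studied in one dimension \cite{Fe}, and on compact manifolds through the discrete spectrum \cite{FK}.

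Two other results use a single irregular source. In \cite{HLO}, the scattering relation is recovered from the response to a known pseudorandom boundary source. In \cite{HLOS}, a metric is recovered from long time correlations of waves driven by a space-time white noise, which acts forever in the observed region. In \eqref{eq} the source is unknown, acts once and is hidden in $\Omega$.

For $\alpha\in(0,1)\cup(1,2)$, Kian, Oksanen, Soccorsi and Yamamoto \cite{KOSY} determine a manifold from measurements at one fixed time. They have a zero initial state and infinitely many boundary inputs at their disposal.

\subsection{Main results}
We first say what almost every means. Let $Z$ be a centered Gaussian random element of $X^s$, with Cameron--Martin space $H$. We call $Z$ \emph{rich} if for each compact $K\subset\Omega$ there are $r,C>0$ such that every real smooth $\varphi$ supported in $K$ satisfies
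\begin{equation}\label{rich}
\varphi\in H,\qquad\|\varphi\|_H\le C\|\varphi\|_{H^r(\R^d)}.
\end{equation}
An example is the localized Mat\'ern field $Z=\vartheta(1-\Delta)^{-r/2}W$. Here $W$ is white noise, $r>s+d/2$, and $\vartheta$ is smooth, positive in $\Omega$ and zero elsewhere.

A set $\cG\subset X^s$ is \emph{typical} if it contains a dense $G_\delta$ set and if $f_0+Z\in\cG$ almost surely, for every $f_0\in X^s$ and every rich $Z$. In particular it is prevalent in the sense of \cite{HSY}.

We use two standard geometric conditions.
\begin{enumerate}[(i)]
\item $(\overline\Omega,g)$ is simple: any two points are joined by a unique geodesic, which depends smoothly on them.
\item $d\ge3$, and there are a smooth $\varrho:\overline\Omega\to[0,\infty)$ and $t_*>0$ with the following properties. We have $\varrho^{-1}(0)=\pd\Omega$, and $\{\varrho\ge t_*\}$ has empty interior. For $0\le t<t_*$, the level set $\{\varrho=t\}$ is regular, and is strictly convex for $g$ as the boundary of $\{\varrho\ge t\}$.
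\end{enumerate}
Condition (ii) allows conjugate points. On a ball centered at the origin, it holds under the Herglotz condition $\pd_{|x|}(|x|/c)>0$.

\begin{thm}\label{t1}
For every $s\ge1$ there is a typical set $\cG\subset X^s$ with the following property. Let $\alpha\in(0,2]$, let $\kappa_j=(\rho_j,a_j)$, $j=1,2$, be isotropic media, and assume that $g_1$ satisfies {\rm(i)} or {\rm(ii)}. If $f_1\in\cG$, $f_2\in X^1$ and $\cM_\alpha(\kappa_1,f_1)=\cM_\alpha(\kappa_2,f_2)$, then
$$(\rho_1,a_1,f_1)=(\rho_2,a_2,f_2).$$
\end{thm}

The set $\cG$ does not depend on $\alpha$, $T_0$, $\omega$ or the media. Thus, when $f_1$ is random, both media and $f_2$ may depend on its realization.

The second result concerns arbitrary media. Let $\pd_-$ be the set of pairs $(x,\theta)$, where $x\in\pd\Omega$ and $\theta$ is a unit vector pointing strictly into $\Omega$. The geodesic issued from $(x,\theta)$ leaves $\Omega$ at a time $\ell(x,\theta)\in(0,\infty]$. The \emph{lens data} of $g$ consist of $\ell$ and, where $\ell<\infty$, of the exit point and direction. We also put
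\begin{equation}\label{q}
\mu:=\rho(\det g)^{-1/2},\qquad q:=\mu^{-1/2}\Delta_g\mu^{1/2},
\end{equation}
so that $\mu^{1/2}P\mu^{-1/2}=-\Delta_g+q$, and $q=0$ in $\Omega_e$.

\begin{thm}\label{t2}
For every $s\ge1$ there is a typical set $\cG\subset X^s$ with the following property. Let $\alpha\in(0,2]$ and let $\kappa_1,\kappa_2$ be any media. If $f_1\in\cG$, $f_2\in X^1$ and $\cM_\alpha(\kappa_1,f_1)=\cM_\alpha(\kappa_2,f_2)$, then $g_1$ and $g_2$ have the same lens data. If in addition $g_1=g_2$, then $q_1-q_2$ has integral zero along every geodesic of $\overline\Omega$ with both ends on $\pd\Omega$.
\end{thm}

Hence $g_1$ is determined up to isometry whenever it is lens rigid. We refer to \cite{SUV2} for a large class of such metrics.

\subsection{Comments}
Theorem \ref{t1} is false with $\cG=X^s$, because of the classical one-dimensional change of variables. Assume that $B(0,\delta)\subset\Omega$. Let $r$ be an increasing diffeomorphism of $[0,\infty)$, equal to the identity outside a compact subset of $(0,\delta)$. With $r$ and $r'$ evaluated at $|x|$, put
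$$\rho=(r/|x|)^{d-1}r',\qquad a=(r/|x|)^{d-1}/r'.$$
If $U(t,|x|)$ solves \eqref{eq} for the medium $(1,1)$, then $U(t,r(|x|))$ solves it for $(\rho,a)$, whose sound speed is $1/r'$. The two solutions coincide in $\Omega_e$. So no radial state identifies the homogeneous medium.

Two questions remain open. First, we do not know whether nonzero exceptional states exist when $a_1=a_2=1$ is prescribed. Our set $\cG$ contains no $C^\infty$ function, although $s$ may be arbitrarily large. Second, we cannot remove conditions (i) and (ii) from Theorem \ref{t1}. They enter only through Proposition \ref{p-rig} below.

Our starting point is the key idea of \cite{KOSY}. A measurement at a fixed time is converted into spectral data of the elliptic operator, by means of the Mittag-Leffler representation, analytic continuation and the Laplace transform. The order $\alpha$ then plays no further role. We carry this out for a passive measurement and a continuous spectrum in Theorem \ref{t-esd}. The argument is related to the subordination principle \cite{Ba} and to the lack of null controllability on a half-line \cite{MZ}.

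The spectral data so obtained contain only one vector at each frequency, so the Borg--Levinson theorems used in \cite{KOSY} do not apply. Instead we eliminate $f_2$ and find that $Ff_1$ is smooth, for a linear operator $F$ built from the two media. If their lens data differ, then the singular values of $F$ decay at most polynomially. On the other hand, the operators $F$ form a family of very small metric entropy, because the media are smooth. A Gaussian vector avoids all these constraints at once. This comparison of entropy with small ball probabilities is borrowed from embedding theorems for fractal sets \cite{HK}.

\subsection{Outline}
Section \ref{s2} reduces Theorem \ref{t1} to Theorem \ref{t2} and collects our tools. In Section \ref{s3} we study the direct problem and construct $\cG$. Section \ref{s4} passes from the measurement to spectral data. Theorem \ref{t2} is proved in Section \ref{s5}.

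\section{The settings}\label{s2}

\subsection{Exterior spectral data and Theorem \ref{t1}}
We define the exterior spectral data of $(\kappa,f)$ as the family
$$\mathrm{ESD}(\kappa,f):=\big((\zeta(P)f)_{|\Omega_e}\big)_{\zeta\in C_0^\infty(\R)}.$$
Two pairs have the same exterior spectral data if and only if
\begin{equation}\label{wave}
\cos(t\sqrt{P_1})f_1=\cos(t\sqrt{P_2})f_2\quad\text{in }\Omega_e,\qquad t\in\R.
\end{equation}
One implication follows from Fourier inversion for the even function $k\mapsto\zeta(k^2)$. The other follows by approximating $\cos(t\sqrt\lambda)$ on $[0,\infty)$, boundedly and pointwise, by test functions.

\begin{thm}\label{t-esd}
Let $\alpha\in(0,2]$, let $\kappa_1,\kappa_2$ be media and let $f_1,f_2\in X^1$. If $\cM_\alpha(\kappa_1,f_1)=\cM_\alpha(\kappa_2,f_2)$, then $\mathrm{ESD}(\kappa_1,f_1)=\mathrm{ESD}(\kappa_2,f_2)$.
\end{thm}

We shall combine Theorems \ref{t2} and \ref{t-esd} with the following known facts. Note that $\pd\Omega$ is strictly convex for the metric of every medium.

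\begin{prop}\label{p-rig}
Let $g_1,g_2$ be the metrics of two isotropic media, and let $g_1$ satisfy {\rm(i)} or {\rm(ii)}.
\begin{enumerate}[(a)]
\item If $g_1$ and $g_2$ have the same lens data, then $g_1=g_2$.
\item A smooth function on $\overline\Omega$ vanishes if its integral is zero along every $g_1$-geodesic with both ends on $\pd\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Under (ii), statements (a) and (b) are the global theorems of \cite{SUV1} and \cite{UV}, respectively. Under (i), statement (b) is Mukhometov's theorem, see \cite{Sh}. For (a) under (i) we recall Croke's argument \cite{Cr}, since $g_2$ is not assumed simple.

The function $\ell_2=\ell_1$ is bounded. So the unit vectors whose $g_2$-geodesic leaves $\overline\Omega$ form an open and closed subset of the unit sphere bundle of $\overline\Omega$, and $g_2$ is nontrapping. By Santal\'o's formula the two metrics have the same volume $V$.

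Write $g_2=e^2g_1$ with $e>0$. A $g_2$-shortest curve between two boundary points is a geodesic. By the equality of the lens data, its length is that of the $g_1$-geodesic $\gamma$ with the same ends. Therefore $\int_\gamma e\,dt\ge\int_\gamma dt$, and Santal\'o's formula gives $\int_\Omega e\,dV_{g_1}\ge V=\int_\Omega e^d\,dV_{g_1}$. The equality case of H\"older's inequality yields $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\cG$ from Theorem \ref{t2}. That theorem and Proposition \ref{p-rig} give $g_1=g_2$ and then $q_1=q_2$. By \eqref{q}, the function $\mu_1^{1/2}-\mu_2^{1/2}$ is annihilated by $-\Delta_{g_1}+q_1$. It vanishes in $\Omega_e$, hence everywhere by elliptic unique continuation. Thus $\kappa_1=\kappa_2$.

Let $P:=P_1$, $f:=f_1-f_2$ and $\zeta\in C_0^\infty(\R)$. The function $\cosh(y\sqrt P)\zeta(P)f$ is annihilated by the elliptic operator $\pd_y^2-P$ on $\R^{1+d}$. It vanishes on $\R\times\Omega_e$ by Theorem \ref{t-esd}, hence everywhere. So $\zeta(P)f=0$ for all $\zeta$, and $f=0$.
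\end{proof}

\subsection{Technical tools}\ \\
\textbf{Propagation of singularities.} The principal symbol of $\pd_t^2+P$ is $p=|\xi|_g^2-\tau^2$. For a unit speed geodesic $\gamma:\R\to\R^d$, let
$$\widehat\gamma:=\{(t,\gamma(t),-\lambda,\lambda g\dot\gamma(t));\ t\in\R,\ \lambda\ne0\},\qquad\gamma^-(t):=\gamma(-t).$$
The sets $\widehat\gamma$ partition the characteristic set. We use two classical facts, see \cite[Chapter XXIII and Theorem 26.1.4]{Ho}.
\begin{itemize}
\item[(P1)] Let $(\pd_t^2+P)v=0$ and $t_0\in\R$. Then $\WF(v)$ lies in the union of those $\widehat\gamma$ for which one of the covectors $(\gamma(t_0),\pm g\dot\gamma(t_0))$ belongs to $\WF(v(t_0))\cup\WF(\pd_tv(t_0))$.
\item[(P2)] Let $L$ be a differential operator with principal symbol $p$, and let $J$ be an interval. Assume that $Lv$ is microlocally in $H^{k-1}$ on $\widehat\gamma\cap\{t\in J\}$. If $v$ is microlocally in $H^k$ on $\widehat\gamma\cap\{t=t_0\}$ for one $t_0\in J$, then the same holds for all $t_0\in J$.
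\end{itemize}

\noindent\textbf{A Gaussian avoidance lemma.} We write $\sigma_1(B)\ge\sigma_2(B)\ge\cdots$ for the singular values of a compact operator $B$.

\begin{lem}\label{l-gauss}
Let $X,Y$ be real separable Hilbert spaces and let $b>0$. Let $Z$ be a centered Gaussian element of $X$, and let $\iota:H\to X$ be the embedding of its Cameron--Martin space. Assume that, for each $\varepsilon\in(0,1]$, the set $\Theta\subset\mathcal L(X,Y)\times Y$ is covered by at most $\exp(C\varepsilon^{-1/(b+1)})$ balls of radius $\varepsilon$. Let $\mathcal B$ be the set of $f\in X$ such that, for some $(F,y)\in\Theta$,
$$Ff=y\quad\text{and}\quad\sigma_n(F\iota)\ge n^{-b}\ \text{ for all large }n.$$
Then $\mathcal B$ is contained in a countable union of closed sets, each of which contains $f_0+Z$ with probability zero, for every $f_0\in X$.
\end{lem}

\begin{proof}
Put $\varepsilon_n:=n^{-b-1}$ and cover $\Theta$ by at most $e^{Cn}$ balls of radius $\varepsilon_n$. Let $\mathcal N_n$ be the set of those centers $(F',y')$ for which $\sigma_n(F'\iota)\ge n^{-b}/2$. For $M\in\N$, define the closed set
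$$E_{n,M}:=\bigcup_{(F',y')\in\mathcal N_n}\{f\in X;\ \|F'f-y'\|\le(M+1)\varepsilon_n\}.$$
Let $f\in\mathcal B$ with $\|f\|\le M$, and let $(F,y)$ be a corresponding pair. If $(F',y')$ is the center of a ball containing $(F,y)$, then
$$\|F'f-y'\|\le(M+1)\varepsilon_n,\qquad\sigma_n(F'\iota)\ge\sigma_n(F\iota)-\|\iota\|\varepsilon_n.$$
So $f\in E_{n,M}$ for all large $n$, and $\mathcal B\subset\bigcup_{M,N}\bigcap_{n\ge N}E_{n,M}$.

Now fix $(F',y')\in\mathcal N_n$. The vector $F'Z$ has covariance $(F'\iota)(F'\iota)^*$. Its coordinates along the first $n$ eigenvectors of this operator are independent Gaussian variables, with standard deviations at least $n^{-b}/2$. Each of them falls in a given interval of length $2(M+1)\varepsilon_n$ with probability at most $2(M+1)/n$. Consequently
$$\mathbb P(f_0+Z\in E_{n,M})\le e^{Cn}\big(2(M+1)/n\big)^n,$$
which tends to zero as $n\to\infty$.
\end{proof}

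\section{Analysis of the direct problem}\label{s3}

\subsection{A representation formula}
Let $\alpha\in(0,2)$ and $\beta:=2/\alpha>1$. Fix an angle $\phi$ with $\pi/(2\beta)<\phi<\min(\pi/\beta,\pi/2)$, and let $\cC$ be the contour $\{1+re^{\pm i\phi};\ r\ge0\}$, oriented upwards. On $\cC$ we have $\re z\ge1$ and
\begin{equation}\label{decay}
|e^{T_0z^\beta}|\le Ce^{-c|z|^\beta}
\end{equation}
for some $C,c>0$.

\begin{lem}\label{l-rep}
The solution to \eqref{eq} satisfies
$$u(T_0)=\frac{\beta}{2\pi i}\int_\cC e^{T_0z^\beta}\Big(\int_0^\infty e^{-zt}\cos(t\sqrt P)f\,dt\Big)dz.$$
\end{lem}

\begin{proof}
For $\lambda\ge0$, the Laplace transform of $t\mapsto E_\alpha(-\lambda t^\alpha)$ is $k^{\alpha-1}/(k^\alpha+\lambda)$, see \cite[Eq. (1.80)]{Po}. It is holomorphic for $|\arg k|<\min(\pi,\pi/\alpha)$. The image of $\cC$ under $z\mapsto k=z^\beta$ lies in this sector, and its asymptotic directions $\pm\beta\phi$ point into the left half-plane. We may thus use it in the Laplace inversion formula, which becomes
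$$E_\alpha(-\lambda T_0^\alpha)=\frac\beta{2\pi i}\int_\cC e^{T_0z^\beta}\frac{z}{z^2+\lambda}\,dz.$$
Since $z/(z^2+\lambda)=\int_0^\infty e^{-zt}\cos(t\sqrt\lambda)\,dt$, the claim follows from \eqref{decay} and the spectral theorem.
\end{proof}

\subsection{Comparison operators}
We fix once and for all a number $R$ with $\overline\Omega\subset\{|x|<R-1\}$, and a smooth real function $\chi$ which vanishes near $\overline\Omega$ and equals $1$ for $|x|\ge R$.

We also fix a countable family $\mathcal A$ of classical pseudodifferential operators of order zero on $\R^{1+d}$, each with kernel compactly supported in $(\R\times\Omega_e)^2$. We choose it so that, for every pair of opposite rays in $T^*(\R\times\Omega_e)\setminus0$ and every conic neighborhood of this pair, some $A\in\mathcal A$ is elliptic on the two rays and has microsupport in the neighborhood.

Let $\kappa_1,\kappa_2$ be media, $T\in\N$ and $A\in\mathcal A$. Given $f$, put $u(t):=\cos(t\sqrt{P_1})f$ for $t\in\R$, and let $w$ solve
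\begin{equation}\label{w}
(\pd_t^2+P_2)w=0\ \text{ in }\R^{1+d},\qquad(w,\pd_tw)_{|t=-T}=\chi\,(u,\pd_tu)_{|t=-T}.
\end{equation}
The associated \emph{comparison operator} is
$$Ff:=A(u-w).$$
It compares the wave of the first medium with the wave that the second medium would produce from the same incoming field.

For $k=-1,0,1,2$, the operator $F$ is continuous from functions in $H^k(\R^d)$ supported in $\overline\Omega$ to $H^k(\R^{1+d})$. Its range is supported in a compact set depending only on $A$. Since both waves solve the Euclidean equation in $\Omega_e$, the finite speed of propagation gives
\begin{equation}\label{uw}
w=u\quad\text{near }\{-T\}\times\{|x|>R\}.
\end{equation}
We regard $Y:=L^2(\R^{1+d};\mathbb C)$ as a real Hilbert space.

\begin{lem}\label{l-lip}
Fix $T$, $A$ and $L\ge1$. Consider media for which $\rho$ and the eigenvalues of $a$ lie in $[L^{-1},L]$. Then $(\kappa_1,\kappa_2)\mapsto F\in\mathcal L(X^1,Y)$ is Lipschitz continuous for the supremum norm of the coefficients.
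\end{lem}

\begin{proof}
Write the wave equation as the system $\pd_tu=\rho^{-1}v$, $\pd_tv=\dv(a\nabla u)$, and let $S_\kappa(t)$ be its evolution group. By the spectral theorem, $S_\kappa(t)$ is bounded on $\cH^1:=H^1\times L^2$ and on $\cH^0:=L^2\times H^{-1}$. The bounds depend only on $L$ and on a bound for $|t|$.

The generators associated with $\kappa$ and $\kappa'$ differ by the operator
$$(u,v)\mapsto\big((1/\rho-1/\rho')v,\ \dv((a-a')\nabla u)\big),$$
whose norm from $\cH^1$ to $\cH^0$ is at most $C\|\kappa-\kappa'\|_\infty$. Duhamel's formula gives a bound of the same form for $S_\kappa(t)-S_{\kappa'}(t)$ on bounded time intervals.

Now $u$ and $w$ are the first components of $S_{\kappa_1}(t)(f,0)$ and of $S_{\kappa_2}(t+T)\chi S_{\kappa_1}(-T)(f,0)$. Multiplication by $\chi$ is bounded on $\cH^0$ and $\cH^1$, and $A$ is bounded from $L^2_{\rm loc}$ to $Y$. The result follows.
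\end{proof}

\subsection{The typical set}
We call a comparison operator $F$ \emph{nondegenerate} if there are a compact set $K\subset\Omega$ and, for each $n\ge1$, an $n$-dimensional space $V_n$ of real smooth functions supported in $K$, such that
\begin{equation}\label{nd}
\|\varphi\|_{H^r}\le C_r\,n^{r+2}\|F\varphi\|_Y,\qquad\varphi\in V_n,\ r\ge0.
\end{equation}
Here $C_r$ does not depend on $n$. We define
$$\cG:=\{f\in X^s;\ Ff\notin C^\infty\text{ for every nondegenerate comparison operator }F\}.$$

\begin{prop}\label{p-typ}
The set $\cG$ is typical.
\end{prop}

\begin{proof}
Let $Z$ be rich. Fix $A\in\mathcal A$ and positive integers $T,b,L$, and put $m:=(d+1)(b+1)$. Let $\Theta$ consist of the pairs $(F,y)$ of the following kind. The operator $F$ is associated with $T$, $A$ and two media as in Lemma \ref{l-lip}, whose coefficients have $C^m$ norm at most $L$. The function $y$ is supported in the compact set attached to $A$, and $\|y\|_{C^m}\le L$.

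A bounded set of $C^m$ functions on a cube of dimension at most $d+1$ is covered by $\exp(C\varepsilon^{-(d+1)/m})$ balls of radius $\varepsilon$ for the supremum norm \cite{KT}. Together with Lemma \ref{l-lip}, this shows that $\Theta$ satisfies the hypothesis of Lemma \ref{l-gauss} with $X=X^s$.

Let $f\in X^s\setminus\cG$. Then $y:=Ff$ is smooth for some nondegenerate $F$. By \eqref{rich}, \eqref{nd} and the min-max principle, we have $\sigma_n(F\iota)\ge cn^{-r-2}$ for some $c,r>0$. Choose an integer $b>r+2$. The two media and $y$ are smooth, so $(F,y)\in\Theta$ when $L$ is large enough. Hence $f$ belongs to the set $\mathcal B$ of Lemma \ref{l-gauss} for these parameters.

There are countably many choices of $(A,T,b,L)$. So $X^s\setminus\cG$ is contained in a countable union of closed sets, each of which is null for the law of $f_0+Z$, whatever $f_0$. The law of $Z$ has full support, because $H$ contains the real functions of $C_0^\infty(\Omega)$, which are dense in $X^s$. These closed sets therefore have empty interior, and Baire's theorem completes the proof.
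\end{proof}

\section{Proof of Theorem \ref{t-esd}}\label{s4}
We establish \eqref{wave} in four steps.

\noindent\textit{Step 1: Set up.} Put $v(t):=\cos(t\sqrt{P_1})f_1-\cos(t\sqrt{P_2})f_2$. This function is even in $t$ and has finite energy. In $\Omega_e$ it solves the Euclidean wave equation with zero initial data. If $\alpha=2$, it also vanishes on $(0,\infty)\times\pd\Omega$, so \eqref{wave} follows from uniqueness for the exterior Dirichlet problem.

Assume now that $\alpha<2$. The function $v(t)$ is bounded in $L^2$ and supported in a ball of radius $C(1+|t|)$, so $\|v(t)\|_{L^1}\le C(1+|t|)^{d/2}$. Its Laplace transform
$$\widetilde v(z):=\int_0^\infty e^{-zt}v(t)\,dt$$
is thus holomorphic for $\re z>0$ with values in $L^1\cap L^2$, and bounded for $\re z\ge1$. It satisfies $\Delta\widetilde v(z)=z^2\widetilde v(z)$ in $\Omega_e$. By Lemma \ref{l-rep}, the hypothesis says that
$$U:=\int_\cC e^{T_0z^\beta}\widetilde v(z)\,dz$$
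vanishes in $\omega$.

\noindent\textit{Step 2: Analytic continuation.} Since $\beta>1$, estimate \eqref{decay} shows that
$$\int_\cC e^{T_0z^\beta}\cos(yz)\,\widetilde v(z,x)\,dz$$
converges in $L^2_x$, locally uniformly in $y\in\R$. It is harmonic in $(x,y)\in\Omega_e\times\R$ and equals $U$ at $y=0$. So $U$ is real analytic in the connected set $\Omega_e$, and $U=0$ there.

\noindent\textit{Step 3: Radon transform.} Fix a unit vector $\theta$ and put $h:=\max_{x\in\overline\Omega}x\cdot\theta$. For $y>0$, let $W(z,y)$ be the integral of $\widetilde v(z)$ over the hyperplane $x\cdot\theta=h+y$. Then $W(z,\cdot)\in L^1(0,\infty)$ and $\pd_y^2W=z^2W$ in the sense of distributions. Therefore
$$W(z,y)=D(z)e^{-zy},\qquad D(z):=z\int_{x\cdot\theta>h}\widetilde v(z,x)\,dx.$$
The function $D$ is holomorphic for $\re z>0$, and $D(z)/z$ is bounded for $\re z\ge1$. Put $G(z):=e^{T_0z^\beta}D(z)$. Integrating the identity $U=0$ over the same hyperplanes, we obtain
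\begin{equation}\label{G}
\int_\cC G(z)e^{-zy}\,dz=0,\qquad y>0.
\end{equation}

\noindent\textit{Step 4: End of the proof.} Multiply \eqref{G} by $e^{\lambda y}$, with $\re\lambda<0$, and integrate over $y>0$. We find that the Cauchy integral
$$K(\lambda):=\frac1{2\pi i}\int_\cC\frac{G(z)}{z-\lambda}\,dz$$
vanishes for $\re\lambda<0$, hence in the whole region to the left of $\cC$. The continuation of $K$ across $\cC$ from the left is $K+G$. So $G=-K$ in the region to the right of $\cC$.

As $G$ is integrable on $\cC$, it follows that $G$ is bounded on $[2,\infty)$. This means that $|D(\lambda)|\le Ce^{-T_0\lambda^\beta}$ for $\lambda\ge2$. A bounded holomorphic function in a right half-plane which decays faster than every exponential on the real axis is zero. Hence $D=0$ and $W=0$.

By the injectivity of the Laplace transform, the Radon transform of $v(t)$ vanishes on the set of hyperplanes that miss $\overline\Omega$. Since $v(t)$ has compact support and $\overline\Omega$ is convex, the support theorem \cite[Chapter I]{He} gives $v(t)=0$ in $\Omega_e$. This is \eqref{wave}. \qed

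\section{Results on Riemannian metrics}\label{s5}
In this section we prove Theorem \ref{t2}, with the set $\cG$ of Proposition \ref{p-typ}. By Theorem \ref{t-esd} we may assume \eqref{wave}.

\noindent\textit{Step 1: Elimination of $f_2$.} Fix a point of $\pd_-$ at which $\ell_2$ is finite. For $j=1,2$, let $\gamma_j$ be the unit speed $g_j$-geodesic which enters $\Omega$ with this position and direction at time $t_0<0$. We take $|t_0|$ so small that $x_0:=\gamma_1(0)\in\Omega$. The two geodesics coincide for $t\le t_0$. Choose $T\in\N$ such that $|\gamma_2(\pm T)|>R$.

Let $A\in\mathcal A$ be elliptic on $\widehat\gamma_2\cap\{t=T\}$, with microsupport in a small conic neighborhood of this set. If the neighborhood is small enough, then the microsupport meets no $\widehat\gamma$ for which $\gamma$ is a $g_2$-geodesic with $|\gamma(-T)|\le R$. We claim that the corresponding comparison operator satisfies
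\begin{equation}\label{smooth}
Ff_1\in C^\infty.
\end{equation}
Indeed, put $u_j(t):=\cos(t\sqrt{P_j})f_j$, and let $w$ be given by \eqref{w} with $u=u_1$. By \eqref{wave} we have $Ff_1=A(u_2-w)$. Moreover, $u_2-w$ solves the wave equation of $\kappa_2$, with Cauchy data $(1-\chi)(u_2,\pd_tu_2)$ at time $-T$. These data are supported in $\{|x|\le R\}$, so \eqref{smooth} follows from (P1).

Since $f_1\in\cG$, we conclude that \emph{no such $F$ is nondegenerate}.

\noindent\textit{Step 2: A criterion for nondegeneracy.} Let $\xi_0$ be a positive multiple of $g_1\dot\gamma_1(0)$. For $x$ near $x_0$, let $\gamma_{1,x}$ be the unit speed $g_1$-geodesic starting from $x$ at time $0$ with momentum in the direction of $\xi_0$. Let $\gamma_{2,x}$ be the $g_2$-geodesic which has the same position and velocity as $\gamma_{1,x}$ at time $-T$.

Take a real $\eta\in C_0^\infty(\Omega)$ equal to $1$ near $x_0$. We choose its support so small that, for $x\in\supp\eta$, we have $|\gamma_{1,x}(-T)|>R$ and $A$ is elliptic on $\widehat\gamma_{2,x}\cap\{t=T\}$. We then take $|\xi_0|$ so large that $x\cdot\xi_0$ runs over an interval longer than $2\pi$ on a ball where $\eta=1$.

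Let $\T:=\R/2\pi\mathbb Z$. For a real $\psi\in H^{-1}(\T)$, put
$$\varphi_\psi(x):=\eta(x)\psi(x\cdot\xi_0),\qquad u(t):=\cos(t\sqrt{P_1})\varphi_\psi,$$
and define $w$ by \eqref{w}. Then $u\in H^{-1}_{\rm loc}(\R^{1+d})$, and (P1) gives
\begin{equation}\label{wfu}
\WF(u)\subset\bigcup_{x\in\supp\eta}\big(\widehat\gamma_{1,x}\cup\widehat{\gamma^-_{1,x}}\big).
\end{equation}

\begin{lem}\label{l-crit}
Assume that, whenever $F\varphi_\psi\in H^1$, the wave $u$ is microlocally in $L^2$ on $\widehat\gamma_{1,x}$ for all $x\in\supp\eta$. Then $F$ is nondegenerate.
\end{lem}

\begin{proof}
Let $F\varphi_\psi\in H^1$. Since $u$ is even in $t$, it is also microlocally in $L^2$ on the reversed rays in \eqref{wfu}. Thus $u\in L^2_{\rm loc}$, and $u\in L^2((-1,1)\times\R^d)$ by the finite speed of propagation. As $\int_{-1}^1\cos^2(t\sqrt\lambda)\,dt\ge1/2$ for $\lambda\ge0$, the spectral theorem yields $\varphi_\psi\in L^2$. By the choice of $\xi_0$ we get $\psi\in L^2(\T)$.

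The real $\psi\in H^{-1}(\T)$ with $F\varphi_\psi\in H^1$ form a Banach space for the norm $\|F\varphi_\psi\|_{H^1}+\|\psi\|_{H^{-1}}$. We have just shown that it is contained in $L^2(\T)$. The closed graph theorem gives
$$\|\psi\|_{L^2}\le C\big(\|F\varphi_\psi\|_{H^1}+\|\psi\|_{H^{-1}}\big).$$
Let $\psi$ be a real linear combination of the functions $\cos(k\,\cdot)$ with $k_0\le k<k_0+n$. For $k_0$ large and fixed, the last term is absorbed in the left hand side. By interpolation and the continuity of $F$ in $H^2$,
$$\|\psi\|_{L^2}^2\le C\|F\varphi_\psi\|_{Y}\|F\varphi_\psi\|_{H^2}\le Cn^2\|F\varphi_\psi\|_Y\|\psi\|_{L^2}.$$
Finally $\|\varphi_\psi\|_{H^r}\le C_rn^r\|\psi\|_{L^2}$. So these functions $\varphi_\psi$ form an $n$-dimensional space satisfying \eqref{nd}.
\end{proof}

\noindent\textit{Step 3: The lens data.} Suppose that $(\gamma_1,\dot\gamma_1)(T)\ne(\gamma_2,\dot\gamma_2)(T)$. The position and velocity of $\gamma_1^-$ at time $T$ also differ from those of $\gamma_2$. Otherwise we would have $\gamma_2(T)=\gamma_2(-T)$ and $\dot\gamma_2(T)=-\dot\gamma_2(-T)$. This would force $\gamma_2=\gamma_2^-$ and $\dot\gamma_2(0)=0$, which is impossible.

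Hence $\widehat\gamma_2\cap\{t=T\}$ is disjoint from $\widehat\gamma_1\cup\widehat{\gamma_1^-}$. Choosing first $A$ and then $\eta$ with small enough supports, we can arrange that the microsupport of $A$ misses the right hand side of \eqref{wfu}. Then $Au$ is smooth for every $\psi$.

Assume that $F\varphi_\psi\in H^1$, so that $Aw\in H^1$, and let $x\in\supp\eta$. By ellipticity, $w$ is microlocally in $H^1$ on $\widehat\gamma_{2,x}\cap\{t=T\}$. By (P2) this holds on all of $\widehat\gamma_{2,x}$. In view of \eqref{uw}, $u$ is microlocally in $H^1$ on $\widehat\gamma_{1,x}\cap\{t=-T\}$, and thus on all of $\widehat\gamma_{1,x}$. Lemma \ref{l-crit} shows that $F$ is nondegenerate, in contradiction with Step 1.

So $(\gamma_1,\dot\gamma_1)(T)=(\gamma_2,\dot\gamma_2)(T)$. Following this common straight line back to $\pd\Omega$, we see that the lens data agree at every point of $\pd_-$ where $\ell_2<\infty$.

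These points are dense in $\pd_-$. Indeed, the geodesic flow preserves the Liouville measure, which is finite over $\Omega$, so $\ell_2$ is integrable for the induced measure on $\pd_-$. Next, a geodesic tangent to $\pd\Omega$ is a straight line which misses $\Omega$. All exits are therefore transversal. It follows that $\{\ell_j<\infty\}$ is open, that $\ell_j$ is continuous there, and that the sets $\{\ell_j\le C\}$ are closed in $\pd_-$.

A point where $\ell_1<\infty$ is thus a limit of points at which $\ell_2=\ell_1$ stays bounded. Hence $\ell_2$ is finite at that point too. The lens data of $g_1$ and $g_2$ coincide.

\noindent\textit{Step 4: The potential.} Assume now that $g_1=g_2=g$, so that $\gamma_1=\gamma_2=:\gamma$ and $\gamma_{1,x}=\gamma_{2,x}$. Suppose that
$$I:=\int_{-T}^T(q_1-q_2)(\gamma(t))\,dt\ne0.$$
Put $L_j:=\pd_t^2-\Delta_g+q_j$, $u_*:=\mu_1^{1/2}u$ and $w_*:=\mu_2^{1/2}w$. By \eqref{q} we have $L_1u_*=L_2w_*=0$, and $(u_*,w_*)=(u,w)$ in $\R\times\Omega_e$.

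We use the standard conjugation by a pseudodifferential operator. The Hamilton field $H_p$ satisfies $H_pt=-2\tau$. In a conic neighborhood of $\widehat\gamma\cap\{|t|\le T\}$, we may therefore solve
$$H_pe=i(q_1-q_2),\qquad e_{|t=-T}=0.$$
The solution $e$ is homogeneous of degree $-1$ and vanishes for $t$ near $-T$. On $\widehat\gamma\cap\{t=T\}$ it equals $-iI/(2\tau)$, which is not zero. Let $E$ be a properly supported operator of order $-1$ whose symbol is $e$ in a smaller conic neighborhood. In that neighborhood, the operator
$$B:=L_2E-EL_1+q_2-q_1$$
has order $-1$, since its symbol of order zero is $-iH_pe+q_2-q_1=0$. We shrink $\supp\eta$ so that, for all $x\in\supp\eta$, the neighborhood contains $\widehat\gamma_{1,x}\cap\{|t|\le T\}$ and $E$ is elliptic on $\widehat\gamma_{1,x}\cap\{t=T\}$.

The distribution $v:=w_*-u_*-Eu_*$ satisfies $L_2v=-Bu_*$. Since $u_*\in H^{-1}_{\rm loc}$, the right hand side is microlocally in $L^2$ on $\widehat\gamma_{1,x}\cap\{|t|\le T\}$. By \eqref{uw} and the vanishing of $e$, $v$ is microlocally smooth on $\widehat\gamma_{1,x}\cap\{t=-T\}$. By (P2), $v$ is microlocally in $H^1$ on $\widehat\gamma_{1,x}\cap\{t=T\}$.

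If $F\varphi_\psi\in H^1$, then $w_*-u_*$ is microlocally in $H^1$ on this last set, and hence so is $Eu_*$. As $E$ is elliptic of order $-1$ there, $u$ is microlocally in $L^2$ on $\widehat\gamma_{1,x}\cap\{t=T\}$. By (P2) this holds on all of $\widehat\gamma_{1,x}$. Lemma \ref{l-crit} again contradicts Step 1.

Therefore $I=0$. Since $q_1-q_2$ vanishes in $\Omega_e$ and $\gamma$ is an arbitrary geodesic entering and leaving $\Omega$, the proof of Theorem \ref{t2} is complete. \qed

\end{document}
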